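\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\BFA}{\mathsf{BFA}}
\newcommand{\NP}{\mathsf{N}}
\newcommand{\BN}{\mathsf{BN}}
\newcommand{\fo}{\Sigma_0^{\mathrm{(sim)}}\text{-}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dom}{dom}

\title{Name principles via bounded quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schlicht and Turner's correspondence between forcing
axioms and name principles. It uses a single kind of dense set, which supplies
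a witness for a bounded existential quantifier. The same argument covers:
\begin{itemize}
\item arbitrary forcings and names of arbitrary rank;
\item $\lambda$-bounded forcing axioms and $\lambda$-bounded names.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about \emph{name principles}, which were introduced by Schlicht
and Turner \cite{ST}. They ask a filter in the ground model to do part of the
job of a generic filter. For a forcing $\PP$ and names
$\sigma_0,\dots,\sigma_n$, a typical instance reads:
\begin{quote}
\emph{``Some filter $g\in V$ makes every $\Sigma_0$-statement that $\PP$ forces
about $\sigma_0,\dots,\sigma_n$ true of $\sigma_0^g,\dots,\sigma_n^g$.''}
\end{quote}
Not every filter will do, because a forced existential statement can lose its
witness.

\begin{example}
Let $D\subseteq\PP$ be dense and $\sigma=\{(\check\emptyset,p)\mid p\in D\}$.
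Then $\PP$ forces that $\sigma$ has an element, but $\sigma^g$ has one only if
$g$ meets $D$.
\end{example}

We shall see that the loss of witnesses is the only obstruction. This gives a
short proof of the main results of \cite{ST}, of which the following is a part.

\begin{theorem}[Schlicht and Turner; see Theorem \ref{main}]
For every forcing $\PP$ and cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item The forcing axiom $\FA_{\PP,\kappa}$.
\item The principle displayed above, for all $\kappa$-small names.
\item If $\sigma$ is $\kappa$-small, $A\in H_{\kappa^+}$ and
$\PP\Vdash\sigma=\check A$, then $\sigma^g=A$ for some filter $g\in V$.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{bounded} give the full statements, including the
versions for a fixed rank and for bounded forcing axioms. The latter are
related to Bagaria's characterisation of bounded forcing axioms by generic
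absoluteness \cite{Bagaria}, which we do not use.

The original proof \cite[Section 4.2]{ST} treats six kinds of atomic and
negated atomic formulas, and then two connectives and two quantifiers. It
introduces nine kinds of dense sets, each of which has to be modified for the
bounded theorem. We keep only the one used there for the existential
quantifier. Two observations make the other eight unnecessary. First, if one
proves that $g$ \emph{decides} each sentence correctly, then the connectives
need no genericity at all. Second, extensionality expresses equality and
membership by bounded quantifiers, so the quantifier step also disposes of the
atomic formulas.

Another known route from forcing axioms to statements about names goes through
filters that are generic over a model $M\prec H_\theta$ of size $\kappa$; see
\cite[Section 3]{AC} for the existence of such filters. One collapses $M$,
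applies the forcing theorem over the collapsed model, and checks that the
collapse does not change the interpretations. A bounded forcing axiom does not
provide such a filter, so this route needs a further argument in the bounded
case. Goodman \cite{Goodman} develops formulations of this kind, following
Jensen, and introduces weakly generic filters for the bounded axioms. The proof
below needs no submodels, collapses or Boolean quotients, and one lemma serves
for both theorems.

The ingredients are classical. Lemma \ref{truth} is modelled on the truth lemma
of forcing, and its treatment of equality comes from the usual recursion for
Boolean values \cite[Chapter 14]{Jech}. Choosing a filter that provides
prescribed witnesses is the method of Rasiowa and Sikorski \cite{RS}. The easy
implications, and the use of suprema to shrink dense sets, follow \cite{ST}.
Our contribution is the reduction of both theorems to a single quantifier step.

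Section \ref{definitions} fixes the terminology. Section \ref{correspondence}
states the two theorems and proves them together.

\section{Some definitions}\label{definitions}

We work in $\mathsf{ZFC}$. Throughout, $\PP$ is a partial order with largest
element $1$, and $\kappa$ and $\lambda\geq1$ are cardinals.\footnote{For
$\lambda=0$, all bounded principles below hold trivially.} Filters are
nonempty, upwards closed and downwards directed. We identify a complete Boolean
algebra with its set of nonzero elements.

We use the forcing theorem: if $G$ is generic over $V$, then a statement holds
in $V[G]$ if and only if some condition in $G$ forces it. In a complete Boolean
algebra, a condition $q$ forces $\varphi$ if and only if $q\leq\bv{\varphi}$.
See \cite[Chapter 14]{Jech} for both facts.

\subsection{Forcing axioms}

\begin{definition}
$\FA_{\PP,\kappa}$ asserts that any $\kappa$ many predense subsets of $\PP$ are
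met by a single filter $g\in V$. Its restriction to predense sets of size at
most $\lambda$ is denoted $\BFA^\lambda_{\PP,\kappa}$.
\end{definition}

For $\kappa\leq\omega$ these axioms are provable, by the Rasiowa--Sikorski
lemma.

\subsection{Name principles}

For a name $\sigma$ and any filter $g$, put
\[
\dom(\sigma)=\{\tau\mid\exists p\ (\tau,p)\in\sigma\},\qquad
\sigma^g=\{\tau^g\mid\exists p\in g\ (\tau,p)\in\sigma\}.
\]
The check name $\check x=\{(\check y,1)\mid y\in x\}$ satisfies $\check x^g=x$.
For a transitive set $X$, put $\pow^0(X)=X$ and, for $\alpha>0$,
\[
\pow^{<\alpha}(X)=\bigcup_{\beta<\alpha}\pow^\beta(X),\qquad
\pow^\alpha(X)=\pow(\pow^{<\alpha}(X)).
\]
The set $\pow^{<\alpha}(X)$ is transitive.

\begin{definition}
The following properties of a name $\sigma$ are defined by recursion.
\begin{enumerate}
\item $\sigma$ is \emph{$\kappa$-small} if $|\dom(\sigma)|\leq\kappa$ and each
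$\tau\in\dom(\sigma)$ is $\kappa$-small.
\item $\sigma$ is \emph{$\lambda$-bounded} if each $\tau\in\dom(\sigma)$ is
$\lambda$-bounded and $(\tau,p)\in\sigma$ for at most $\lambda$ many $p$.
\item $\sigma$ has \emph{$X$-rank ${\leq}0$} if $\sigma=\check x$ for some
$x\in X$. For $\alpha>0$, it has \emph{$X$-rank ${\leq}\alpha$} if each
$\tau\in\dom(\sigma)$ has $X$-rank ${\leq}\beta$ for some $\beta<\alpha$.
\end{enumerate}
\end{definition}

Thus $\check A$ is always $1$-bounded. It is $\kappa$-small if
$A\in H_{\kappa^+}$, and it has $X$-rank ${\leq}\alpha$ if
$A\in\pow^\alpha(X)$.

The \emph{$\Sigma_0$-formulas} are built from $x=y$ and $x\in y$ using $\neg$,
$\wedge$ and $\exists x\in y$. We read $\forall x\in y$ as
$\neg\exists x\in y\,\neg$. Truth and forcing are uniformly definable for these
formulas, so we may quantify over them.

\begin{definition}
Let $X$ be transitive with $|X|\leq\kappa$, and let $\alpha$ be an ordinal. The
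\emph{name principle} $\NP_{\PP,X,\kappa}(\alpha)$ is the statement:
\begin{quote}
``For each $\kappa$-small $\sigma$ of $X$-rank ${\leq}\alpha$ and each
$A\in H_{\kappa^+}\cap\pow^\alpha(X)$ with $\PP\Vdash\sigma=\check A$, some
filter $g\in V$ satisfies $\sigma^g=A$.''
\end{quote}
The \emph{simultaneous name principle} $\fo\NP_{\PP,X,\kappa}(\alpha)$ is the
statement:
\begin{quote}
``For all $\kappa$-small $\sigma_0,\dots,\sigma_n$ of $X$-rank ${\leq}\alpha$,
some filter $g\in V$ satisfies $\varphi(\sigma_0^g,\dots,\sigma_n^g)$ for all
$\Sigma_0$-formulas $\varphi$ with
$\PP\Vdash\varphi(\sigma_0,\dots,\sigma_n)$.''
\end{quote}
Dropping the requirements that involve $X$ and $\alpha$ gives
$\NP_{\PP,\kappa}(\infty)$ and $\fo\NP_{\PP,\kappa}(\infty)$. In all four
principles, we replace $\NP$ by $\BN^\lambda$ to indicate the restriction to
$\lambda$-bounded names.\footnote{The requirement $A\in H_{\kappa^+}$ is not
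repeated in the definition of $\BN^\lambda$ in \cite{ST}, but it has to be
understood there. Indeed, the completion of $\mathrm{Col}(\omega_1,2^\omega)$
satisfies $\FA_{\omega_1}$ and has an $\omega_1$-small $1$-bounded name for
$\pow(\omega)^V$. If $\mathsf{CH}$ fails, all interpretations of this name in
$V$ are too small.}
\end{definition}

Each $\infty$-principle is the conjunction of its ranked versions, since any
given name and set satisfy the requirements for all large $\alpha$.

\section{The correspondence for all ranks}\label{correspondence}

\subsection{The statements}

The next two results are Theorems 4.1 and 4.2 of \cite{ST}. In both, $\alpha>0$
is an ordinal and $X$ is a transitive set with $|X|\leq\kappa$.

\begin{theorem}\label{main}
For every forcing $\PP$:
\begin{enumerate}
\item $\FA_{\PP,\kappa}\Longleftrightarrow\fo\NP_{\PP,\kappa}(\infty)
\Longleftrightarrow\NP_{\PP,\kappa}(\infty)$.
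\item $\FA_{\PP,\kappa}\Longrightarrow\fo\NP_{\PP,X,\kappa}(\alpha)
\Longrightarrow\NP_{\PP,X,\kappa}(\alpha)$.
\item If $|\pow^{<\alpha}(X)|\geq\kappa$, then
$\NP_{\PP,X,\kappa}(\alpha)\Longrightarrow\FA_{\PP,\kappa}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{bounded}
For every complete Boolean algebra $\PP$:
\begin{enumerate}
\item $\fo\BN^\lambda_{\PP,\kappa}(\infty)\Longrightarrow
\BN^\lambda_{\PP,\kappa}(\infty)\Longrightarrow\BFA^\lambda_{\PP,\kappa}$.
\item $\fo\BN^\lambda_{\PP,X,\kappa}(\alpha)\Longrightarrow
\BN^\lambda_{\PP,X,\kappa}(\alpha)$.
\item If $|\pow^{<\alpha}(X)|\geq\kappa$, then
$\BN^\lambda_{\PP,X,\kappa}(\alpha)\Longrightarrow\BFA^\lambda_{\PP,\kappa}$.
\item If $\kappa\leq\lambda$, then $\BFA^\lambda_{\PP,\kappa}$ implies
$\fo\BN^\lambda_{\PP,\kappa}(\infty)$ and
$\fo\BN^\lambda_{\PP,X,\kappa}(\alpha)$.
\end{enumerate}
\end{theorem}

For instance, the choice $X=\kappa$, $\alpha=1$ characterises
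$\FA_{\PP,\kappa}$ by nice names $\sigma$ for subsets of $\kappa$. The
simultaneous principle then covers all first-order sentences about
$(\kappa,\in,\sigma)$, since their quantifiers can be bounded by
$\check\kappa$.

\subsection{The proofs}

We go once around the cycle of implications, treating the bounded and unbounded
versions together. The two easy steps come first.

\begin{proof}[Simultaneous name principles imply name principles]
Let $\sigma$ and $A$ be as in any version of the name principle. The name
$\check A$ obeys the same restrictions on smallness, boundedness and rank as
$\sigma$. Apply the simultaneous principle to $\sigma$, $\check A$ and the
formula $x=y$.
\end{proof}

\begin{proof}[Name principles imply forcing axioms]
Suppose that $|\pow^{<\alpha}(X)|\geq\kappa$. For the $\infty$-principles, take
$X=\kappa$ and $\alpha=1$. Wellorder the transitive set $\pow^{<\alpha}(X)$ so
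that sets of smaller von Neumann rank come first, and let $A$ consist of its
first $\kappa$ elements. Then $A$ is transitive of size $\kappa$, so
$A\in H_{\kappa^+}\cap\pow^\alpha(X)$.

Index the given predense sets as $\langle D_a\mid a\in A\rangle$ and put
\[
\sigma=\{(\check a,p)\mid a\in A,\ p\in D_a\}.
\]
This name is $\kappa$-small of $X$-rank ${\leq}\alpha$, and it is
$\lambda$-bounded if all $D_a$ have size at most $\lambda$. Every filter $g$,
generic or not, satisfies $\sigma^g=\{a\in A\mid g\cap D_a\neq\emptyset\}$.
Hence $\PP\Vdash\sigma=\check A$, and a filter with $\sigma^g=A$ meets every
$D_a$.
\end{proof}

For the remaining step, let $T$ be a set of names that is \emph{closed},
meaning that $\dom(\sigma)\subseteq T$ for all $\sigma\in T$. A
\emph{$T$-sentence} is a $\Sigma_0$-formula whose free variables have been
replaced by names in $T$. For such a sentence $\varphi$, we write $\varphi^g$
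for the statement in $V$ obtained by replacing each name $\tau$ by $\tau^g$. If
$\varphi$ has the form $\exists x\in\sigma\ \psi(x)$, we call it
\emph{existential} and put
\[
D_\varphi=\{q\in\PP\mid q\Vdash\neg\varphi,\text{ or }
q\leq p\text{ and }q\Vdash\psi(\tau)\text{ for some }(\tau,p)\in\sigma\}.
\]
This set is dense. Indeed, given $r\in\PP$, take a generic $G$ containing $r$.
Either $\varphi$ fails in $V[G]$, or $\psi(\tau)$ holds there for some
$(\tau,p)\in\sigma$ with $p\in G$. In both cases, the forcing theorem yields
some $q\leq r$ in $G\cap D_\varphi$.

\begin{lemma}\label{truth}
Let $T$ be closed, and let $g$ be a filter that meets $D_\varphi$ for every
existential $T$-sentence $\varphi$. Then for every $T$-sentence $\varphi$,
\[
\varphi^g\text{ is true}\iff\text{some }q\in g\text{ forces }\varphi.
\]
\end{lemma}

\begin{proof}
Call $\varphi$ \emph{settled} if some $q\in g$ decides $\varphi$ and its
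decision agrees with the truth value of $\varphi^g$. Then every condition in
$g$ that decides $\varphi$ agrees with $\varphi^g$, because it is compatible
with $q$. So it suffices to show that all $T$-sentences are settled. We use two
rules.

\smallskip
(a) \emph{Negations and conjunctions of settled sentences are settled.}

For a negation, use the same condition. For a conjunction, use a common
extension in $g$ of the two conditions.

\smallskip
(b) \emph{If $\psi(\tau)$ is settled for all $\tau\in\dom(\sigma)$, then so is
$\varphi=\exists x\in\sigma\ \psi(x)$.}

Take $q\in g\cap D_\varphi$. Suppose first that $q\leq p$ and
$q\Vdash\psi(\tau)$, where $(\tau,p)\in\sigma$. Then $q\Vdash\varphi$. Moreover
$\tau^g\in\sigma^g$ since $p\in g$, and $\psi(\tau)^g$ is true since
$\psi(\tau)$ is settled. So $\varphi^g$ is true.

Otherwise $q\Vdash\neg\varphi$. Each element of $\sigma^g$ has the form
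$\tau^g$ with $(\tau,p)\in\sigma$ and $p\in g$. A common extension of $p$ and
$q$ in $g$ forces $\neg\psi(\tau)$, so $\psi(\tau)^g$ is false. Hence
$\varphi^g$ is false. This proves (b).

\smallskip
By (a), rule (b) applies to $\forall x\in\sigma$ as well. Now consider the
equivalences
\begin{align*}
\rho=\sigma\ &\longleftrightarrow\
(\forall x\in\rho\ \exists y\in\sigma\ x=y)\wedge
(\forall y\in\sigma\ \exists x\in\rho\ x=y),\\
\rho\in\sigma\ &\longleftrightarrow\ \exists y\in\sigma\ \rho=y.
\end{align*}
They are forced, and they are true when interpreted by $g$, so each left side
is settled if the right side is. By the first equivalence and the two rules,
$\rho=\sigma$ is settled provided that $\rho'=\sigma'$ is settled for all
$\rho'\in\dom(\rho)$ and $\sigma'\in\dom(\sigma)$. Induction on the rank of
$\rho$ therefore settles all equations. The second equivalence and (b) then
settle all sentences $\rho\in\sigma$. Finally, (a) and (b) settle all
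$T$-sentences, by induction on their length.
\end{proof}

\begin{proof}[Forcing axioms imply simultaneous name principles]
It suffices to prove the $\infty$-principles. Let $\sigma_0,\dots,\sigma_n$ be
$\kappa$-small, and let $T$ be the least closed set containing them. We only
need a filter $g$ that meets $D_\varphi$ for all existential $T$-sentences
$\varphi$. Since $1\in g$, Lemma \ref{truth} then shows that every $T$-sentence
forced by $\PP$ is true when interpreted by $g$.

There are at most $\max(\kappa,\omega)$ many $T$-sentences. If $\kappa$ is
finite, $g$ thus exists outright, so let $\kappa$ be infinite. In Theorem
\ref{main}, $g$ is provided by $\FA_{\PP,\kappa}$.

In Theorem \ref{bounded}, the names are also $\lambda$-bounded and
$\kappa\leq\lambda$, so every $\sigma\in T$ has at most
$\kappa\cdot\lambda=\lambda$ elements. For
$\varphi=\exists x\in\sigma\ \psi(x)$, consider the nonzero members of
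\[
\{\bv{\neg\varphi}\}\cup\{p\wedge\bv{\psi(\tau)}\mid(\tau,p)\in\sigma\}.
\]
They belong to $D_\varphi$, and each element of $D_\varphi$ lies below one of
them. So they form a predense subset of $D_\varphi$ of size at most $\lambda$,
and $g$ is provided by $\BFA^\lambda_{\PP,\kappa}$.
\end{proof}

Theorems \ref{main} and \ref{bounded} are now proved.

\section{Conclusion}

The argument uses genericity only in rule (b), and it uses no more than is
necessary: the converse of Lemma \ref{truth} also holds. To see this, suppose
that $g$ satisfies the conclusion of the lemma and let
$\varphi=\exists x\in\sigma\ \psi(x)$ be a $T$-sentence. If $\varphi^g$ is
false, some $q\in g$ forces $\neg\varphi$. If it is true, there is
$(\tau,p)\in\sigma$ with $p\in g$ such that $\psi(\tau)^g$ is true, and so some
$q\leq p$ in $g$ forces $\psi(\tau)$. Either way $q\in D_\varphi$. Hence the
filters that satisfy the truth lemma for $T$-sentences are exactly those that
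meet all the sets $D_\varphi$.

\end{document}
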